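\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cop}{\mathrm{cop}}
\renewcommand{\det}{\mathrm{det}}
\newcommand{\one}{\underline{1}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\te}{\tilde e}
\newcommand{\hB}{\widehat B}
\newcommand{\ihat}{\hat\imath}
\newcommand{\jhat}{\hat\jmath}
\newcommand{\pr}[2]{(#1\,|\,#2)}

\begin{document}
\title{A short construction of the dynamical $U(n)$ quantum group}
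\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Koelink and van Norden on the
dynamical $U(n)$ quantum group. The equality of the left and right minor
determinants and both cofactor expansions are entries of one matrix
identity. The two $\ast$-structures are obtained by composing the antipode
with a transposition. Their compatibility with the canonical pairing then
becomes the affine Hecke relation, which is an identity for
$2\times2$-matrices.
\end{abstract}

\maketitle

\section{Introduction}

Etingof and Varchenko \cite{EV1} attach a $\h$-bialgebroid to every dynamical
$R$-matrix. For the trigonometric $R$-matrix of $\mathfrak{gl}(n)$ this is
the algebra $\F_R(M(n))$, from which Koelink and van Norden \cite{KvN} build
the dynamical $U(n)$ quantum group. Their result has four parts. The minor
determinants of the left and right exterior corepresentations agree
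\cite[Thm.~3.17]{KvN}. Inverting the determinant gives a $\h$-Hopf algebroid
$\F_R(GL(n))$ with an explicit antipode \cite[Prop.~5.2]{KvN}. Two explicit
operators $\ast$ and $\dagger$ make it a $\h$-Hopf $\ast$-algebroid
\cite[Prop.~6.2, Lemma~7.10]{KvN}. Lastly, the $R$-matrix pairs
$(\F_R(GL(n))^\cop,\dagger)$ with $(\F_R(GL(n)),\ast)$ as $\h$-Hopf
$\ast$-algebroids \cite[Thm.~7.11]{KvN}. We prove all four parts, with the
same formulas, as Theorems \ref{thm:minors}, \ref{thm:antipode},
\ref{thm:star} and \ref{thm:pairing}.

The proof in \cite{KvN}, modelled on Noumi, Yamada and Mimachi \cite{NYM},
proceeds by calculating with minors. It uses two comodule algebras, a
Hall-Littlewood identity, inductions for the action of $\ast$ and $\dagger$
on minors of every size, module algebras, and a table of pairings between
generators and minors, after which the pairing axioms are checked case by
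case. None of these steps is needed below. We work with the $R$-matrix
itself, and use three properties of its $2\times2$-blocks in braid form.
After subtracting $q$ they have rank one, see \eqref{eq:block}; they are
symmetrizable, see \eqref{eq:sym}; and they differ from their inverses by
diagonal factors, see \eqref{eq:affine}.

We know of no other proof of the whole result; Jing and Zhang \cite{JZ}, for
example, quote the first two parts from \cite{KvN}. Several of our tools have
earlier sources. Hadjiivanov, Isaev, Ogievetsky, Pyatov and Todorov
\cite{HIOPT}, following Gurevich \cite{Gur}, factorize the antisymmetrizer of
a dynamical Hecke $R$-matrix, and apply this to an algebra with one dynamical
and one constant $R$-matrix. Hartwig \cite{Har} proves elliptic analogues of
the first two parts, comparing left and right minors by means of a product of
$R$-matrices. Lemma \ref{lem:anti} is a version of these ideas. The formula
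$t_{ij}^\ast=S(t_{ji})$ is standard for the ordinary quantum $U(n)$ group
\cite{FRT}, \cite{NYM}, and Timmermann \cite{Tim} constructs free dynamical
quantum groups from invertible matrices and intertwiners. The main saving
here comes from using a dynamical transposition for both $\ast$-structures
and for the pairing.

Section \ref{sec:Mn} contains the definitions. The minors, the antipode, the
$\ast$-structures and the pairing are treated in sections \ref{sec:minors},
\ref{sec:GLn}, \ref{sec:Un} and \ref{sec:pairing}. We quote only background
that \cite{KvN} also assumes: the FRST-construction and its cobraiding, the
Yang-Baxter equation for $R$, and formal properties of antipodes. No result
of \cite{KvN} is used.

\section{The dynamical matrix algebra}\label{sec:Mn}

\subsection{$\h$-Hopf algebroids}
Let $\h^*=\C^n$ and let $M$ be the field of meromorphic functions on $\h^*$.
Put $(T_\alpha f)(\la)=f(\la+\alpha)$ and
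$\bar f(\la)=\overline{f(\bar\la)}$. A \emph{$\h$-algebra} is a bigraded
algebra $\A=\bigoplus\A_{\alpha\beta}$ with embeddings
$\mu_l,\mu_r\colon M\to\A_{00}$, the moment maps, written $f(\la)$ and
$f(\mu)$, such that
\begin{equation}\label{eq:shift}
f(\la)a=af(\la+\alpha),\qquad f(\mu)a=af(\mu+\beta),
\qquad a\in\A_{\alpha\beta}.
\end{equation}
All weights $\alpha,\beta$ that we meet lie in $\Z^n$. The difference
operators $\sum f_\alpha T_\alpha$ form a $\h$-algebra $D$, with
$fT_{-\alpha}$ in bidegree $(\alpha,\alpha)$. On $D$ put
$S^D(fT_\alpha)=T_{-\alpha}\circ f$ and
$(fT_\alpha)^\ast=T_{-\bar\alpha}\circ\bar f$. The $\h$-algebra
$\A\widetilde\otimes\A$ is
$\bigoplus\A_{\alpha\gamma}\otimes\A_{\gamma\beta}$ modulo
$f(\mu)a\otimes b=a\otimes f(\la)b$.

A \emph{$\h$-bialgebroid} has $\h$-algebra homomorphisms
$\Delta\colon\A\to\A\widetilde\otimes\A$ and $\varepsilon\colon\A\to D$
satisfying the coassociativity and counit axioms. An \emph{antipode} is an
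antihomomorphism $S$ that interchanges the moment maps and satisfies
\begin{equation}\label{eq:defS}
\sum a_{(1)}S(a_{(2)})=\mu_l(\varepsilon(a)1),\qquad
\sum S(a_{(1)})a_{(2)}=\mu_r(T_\alpha(\varepsilon(a)1)),
\qquad a\in\A_{\alpha\beta}.
\end{equation}
If it exists, $\A$ is a \emph{$\h$-Hopf algebroid}. Then $S$ reverses the
comultiplication and $\varepsilon S=S^D\varepsilon$, see
\cite[Prop.~2.2]{KR}. Interchanging the two gradings, the moment maps and the
legs of $\Delta$ gives $\A^\cop$, which has antipode $S^{-1}$ if $S$ is
invertible \cite[\S2.1]{KvN2}. A \emph{$\h$-Hopf $\ast$-algebroid} has an
invertible antipode and an antilinear antimultiplicative involution with
$f(\la)^\ast=\bar f(\la)$, $f(\mu)^\ast=\bar f(\mu)$,
$\Delta\circ\ast=(\ast\otimes\ast)\circ\Delta$ and
$\varepsilon(a^\ast)=\varepsilon(a)^\ast$.

We call a finite matrix with entries $a_{xy}\in\A_{\om(x),\om(y)}$
\emph{multiplicative} if $\Delta(a_{xy})=\sum_z a_{xz}\otimes a_{zy}$ and
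$\varepsilon(a_{xy})=\delta_{xy}T_{-\om(x)}$. In a $\h$-Hopf algebroid its
inverse is $(S(a_{xy}))$, by \eqref{eq:defS}.

\subsection{The FRST-construction in braid form}
Take a finite alphabet whose letters $i$ have weights $\om(i)$. The weight of
a word is the sum of the weights of its letters. Let $B$ be a matrix over
$M$, indexed by the words of length $2$, with $B_{x,y}=0$ unless
$\om(x)=\om(y)$. The algebra $\A(B)$ is generated by two commuting copies of
$M$ and elements $t_{ij}$ of bidegree $(\om(i),\om(j))$, subject to
\eqref{eq:shift} and
\begin{equation}\label{eq:RLL}
\sum_z B_{x,z}(\la)\,t_{z,y}=\sum_z B_{z,y}(\mu)\,t_{x,z}
\qquad\text{for all }x,y.
\end{equation}
Here $t_{x,y}=t_{x_1y_1}\cdots t_{x_ry_r}$ for words of any length $r$. These
are the RLL-relations for $R=PB$, where $P$ is the flip. By \cite{EV1},
$\A(B)$ is a $\h$-bialgebroid in which $(t_{ij})$ is multiplicative. Hence so
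is the matrix $\mathbf t_r=(t_{x,y})$ indexed by the words of length $r$.

Let $B_m$ be $B$ acting on the positions $m$, $m+1$ of a word, shifted by the
weight of the preceding letters. Its only non-zero entries are
\[
(B_m)_{uxv,\,uyv}=T_{-\om(u)}B_{x,y},\qquad u\text{ of length }m-1.
\]
As $B$ preserves weights, $B_kB_m=B_mB_k$ for $|k-m|>1$. The quantum
dynamical Yang-Baxter equation for $R$, multiplied by the flip of the outer
legs, is the braid relation
\begin{equation}\label{eq:braid}
B_1B_2B_1=B_2B_1B_2,
\end{equation}
and shifting gives the same relation for $B_m$, $B_{m+1}$.

\subsection{The algebra $\F_R(M(n))$}
Fix $q>0$, $q\ne1$. Take the alphabet $[n]=\{1,\dots,n\}$, let $\om(i)$ be the
$i$-th unit vector, and put $\one=(1,\dots,1)$. For $a\ne b$ define
$h_{ab}\in M$ by
\[
h_{ab}=h(\la_a-\la_b),\qquad h(x)=\frac{q^{x-1}-q^{1-x}}{q^x-q^{-x}}.
\]
Directly from the definition,
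\begin{gather}
T_{\om(a)}h_{ab}=T_{-\om(b)}h_{ab}=1/h_{ba},\label{eq:h1}\\
h_{ab}+h_{ba}=q+q^{-1},\qquad
q-h_{ab}=q^{2(\la_a-\la_b)}(q^{-1}-h_{ab}).\label{eq:h2}
\end{gather}
From now on $B_{aa,aa}=q$, and for $a<b$ the block of $B$ on the words $ab$,
$ba$ is
\begin{equation}\label{eq:block}
\begin{pmatrix}q-h_{ab}&h_{ab}h_{ba}\\1&q-h_{ba}\end{pmatrix}
=q+\begin{pmatrix}-h_{ab}\\1\end{pmatrix}
\begin{pmatrix}1&-h_{ba}\end{pmatrix}.
\end{equation}
Then $R=PB$ is the $R$-matrix of Etingof and Varchenko \cite{EV2} that is used
in \cite{KvN}, so \eqref{eq:braid} holds. By definition
$\F_R(M(n))=\A(B)$.

\section{The antisymmetrizer and dynamical quantum minor determinants}
\label{sec:minors}

Write $x\sim y$ if the word $x$ is a rearrangement of $y$. We identify a
subset $I\subseteq[n]$ with its increasing word, and write $I^\downarrow$ for
its decreasing word. For a word $x$ with distinct letters put
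\[
e_x=\prod_{k<l,\ x_k>x_l}(-h_{x_kx_l}),\qquad
\te_x=\prod_{k<l,\ x_k<x_l}(-h_{x_kx_l}),
\]
so that $e_I=\te_{I^\downarrow}=1$. If $x$ has a repeated letter, put
$e_x=\te_x=0$. For $\#I=\#J=r$ the two minor determinants are
\[
\xi^I_J=\sum_{z\sim I}e_z(\la)\,t_{z,J},\qquad
\eta^I_J=\sum_{z\sim J}\te_z(\mu)\,t_{I^\downarrow,z}.
\]
These are the minors of \cite{KvN}. There the monomials of two exterior
algebras are reordered by $w_z=e_zw_I$ and $v_z=\te_zv_{I^\downarrow}$ for
$z\sim I$, and the minors are the coefficients of
$\sum_zw_z\otimes t_{z,J}$ and $\sum_zt_{I^\downarrow,z}\otimes v_z$.

For $\sigma\in S_r$ let $B_\sigma$ be the product of the $B_m$ along a reduced
expression of $\sigma$. By the braid relations it does not depend on the
expression. Let $\ell(\sigma)$ be the length of $\sigma$.

\begin{lemma}\label{lem:anti}
The matrix $E=\sum_{\sigma\in S_r}(-q)^{\binom r2-\ell(\sigma)}B_\sigma$ has
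entries $E_{x,y}=\te_xe_y$ if $x\sim y$, and $E_{x,y}=0$ otherwise.
\end{lemma}

\begin{proof}
Each $B_m$ sends a word to a combination of that word and the word with
positions $m$, $m+1$ exchanged. So $E_{x,y}=0$ unless $x\sim y$. Grouping the
terms by the cosets of the transposition $(m,m+1)$, on either side, gives
$E=(B_m-q)E'=E''(B_m-q)$ for some $E'$, $E''$. Thus $E$ inherits the linear
relations among the rows, and among the columns, of $B_m-q$. By
\eqref{eq:block} the rows and columns indexed by $uaav$ vanish, and for $a<b$
\[
E_{uabv,\,y}=-(T_{-\om(u)}h_{ab})\,E_{ubav,\,y},\qquad
E_{x,\,ubav}=-(T_{-\om(u)}h_{ba})\,E_{x,\,uabv}.
\]
These factors are non-zero. Moving equal letters next to each other, we see
that the row and the column of any word with a repeated letter vanish. For
distinct letters the shifts have no effect, and sorting gives
$E_{x,y}=\te_xe_yE_{I^\downarrow,I}$ for $x\sim y\sim I$. It takes
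$\binom r2$ exchanges to turn $I$ into $I^\downarrow$. So only the longest
permutation contributes to $E_{I^\downarrow,I}$, and each of its factors
contributes an entry $B_{ba,ab}=1$ with $a<b$. Hence $E_{I^\downarrow,I}=1$.
\end{proof}

\begin{thm}\label{thm:minors}
We have $\xi^I_J=\eta^I_J$. Moreover, for $x\sim I$ and $y\sim J$,
\begin{equation}\label{eq:alt}
\sum_{z\sim I}e_z(\la)\,t_{z,y}=e_y(\mu)\,\xi^I_J,\qquad
\sum_{z\sim J}\te_z(\mu)\,t_{x,z}=\te_x(\la)\,\xi^I_J.
\end{equation}
The first sum is zero if $y$ is instead a word with a repeated letter, and
the second is zero if $x$ is such a word.
\end{thm}

\begin{proof}
Multiplying \eqref{eq:RLL} on both sides by monomials and using
\eqref{eq:shift} shows that \eqref{eq:RLL} holds for words of length $r$ with
$B_m$ in place of $B$. The matrices with this property form a $\C$-algebra,
because the moment maps commute. So $E$ has it too, which means that
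\[
\te_x(\la)\sum_{z\sim x}e_z(\la)\,t_{z,y}
=e_y(\mu)\sum_{z\sim y}\te_z(\mu)\,t_{x,z}
\]
for all words $x$, $y$. The entry $x=I^\downarrow$, $y=J$ is
$\xi^I_J=\eta^I_J$. The row $x=I^\downarrow$ and the column $y=J$ give the
other statements.
\end{proof}

The matrix $(\xi^I_J)$ is multiplicative. The value of the counit is clear,
and by \eqref{eq:alt}
\[
\Delta(\xi^I_J)=\sum_K\sum_{y\sim K}e_y(\mu)\,\xi^I_K\otimes t_{y,J}
=\sum_K\xi^I_K\otimes\xi^K_J.
\]
In particular $\det=\xi^{[n]}_{[n]}$ satisfies
$\Delta(\det)=\det\otimes\det$ and $\varepsilon(\det)=T_{-\one}$.

\section{The antipode of the dynamical $GL(n)$ quantum group}\label{sec:GLn}

Let $\ihat=[n]\setminus\{i\}$ and put
\[
c_i=\prod_{m>i}(-h_{mi}),\qquad d_i=\prod_{m>i}(-h_{im}),\qquad
C_{ij}=\frac{c_j(\la)}{c_i(\mu)}\,\xi^{\jhat}_{\ihat}.
\]
In \cite{KvN} the function $c_i$ is called $\mathrm{sign}(\ihat;\{i\})$. By
\eqref{eq:h1} we have $T_{\om(i)}d_i=1/c_i$.

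\begin{lemma}\label{lem:cramer}
$C\mathbf t_1=\mathbf t_1C=\det\cdot\mathrm{Id}$, and $\det$ commutes with
every $t_{ij}$.
\end{lemma}

\begin{proof}
Use Theorem \ref{thm:minors} with $r=n$. In the first sum take $y=\ihat\,j$
and split off the last letter of $z$, using $e_{z'k}=c_ke_{z'}$. In the second
take $x=i\,\jhat^{\,\downarrow}$ and split off the first letter of $z$, using
that $\te_{kz'}=d_k\te_{z'}$ and that $\te_{z'}(\mu)$ commutes with $t_{ik}$.
This gives
\[
\sum_kc_k(\la)\,\xi^{\hat k}_{\ihat}\,t_{kj}=\delta_{ij}\,c_i(\mu)\,\det,
\qquad
\sum_kd_k(\mu)\,t_{ik}\,\xi^{\jhat}_{\hat k}=\delta_{ij}\,d_i(\la)\,\det.
\]
Multiply these on the left by $c_i(\mu)^{-1}$ and $c_j(\la-\om(i))$,
respectively, to get the first claim. The second follows, as in \cite{KvN},
by evaluating $\mathbf t_1C\mathbf t_1$ in two ways.
\end{proof}

The algebra $\A=\F_R(GL(n))$ is obtained by adjoining an inverse $\det^{-1}$
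of bidegree $(-\one,-\one)$ that commutes with the $t_{ij}$. It is a
$\h$-bialgebroid with $\Delta(\det^{-1})=\det^{-1}\otimes\det^{-1}$ and
$\varepsilon(\det^{-1})=T_{\one}$. Note that $\det^{\pm1}$ commutes with all
$T_{\one}$-invariant functions, such as $h_{ab}$.

We treat $\det^{-1}$ as one more matrix entry $t_{00}$. Add a letter $0$ of
weight $\om(0)=-\one$. Let $\hB$ be $q^{-1/n}B$ on the words without $0$, and
the flip on the words containing $0$. Then
\begin{equation}\label{eq:pres}
\A=\A(\hB)/\I,\qquad
\I=\bigl(t_{0i},\ t_{i0}\ (i\in[n]),\ \ \det\,t_{00}-1\bigr).
\end{equation}
Indeed, once $t_{0i}=t_{i0}=0$, the relations \eqref{eq:RLL} for $\hB$ are
those for $B$ together with $t_{00}t_{ij}=t_{ij}t_{00}$. The factor $q^{-1/n}$
matters only in section \ref{sec:pairing}.

\begin{thm}\label{thm:antipode}
$\F_R(GL(n))$ is a $\h$-Hopf algebroid, with $S(\det^{-1})=\det$ and
\[
S(t_{ij})=\det^{-1}\,\frac{c_j(\la)}{c_i(\mu)}\,\xi^{\jhat}_{\ihat},
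\qquad i,j\in[n].
\]
\end{thm}

\begin{proof}
Define $S$ on the generators by these formulas and by $S(t_{0i})=S(t_{i0})=0$.
Let it interchange the moment maps, and extend it antimultiplicatively to
formal products. Since $S(t_{ij})$ has bidegree $(-\om(j),-\om(i))$, the
relations \eqref{eq:shift} are respected. By Lemma \ref{lem:cramer} the matrix
$(S(t_{ij}))$ is inverse to $\mathbf t_1$, and hence $(S(t_{x,y}))$ is inverse
to $\mathbf t_r$ for every $r$.

The relations \eqref{eq:RLL} for $\hB$ say that
$\hB(\la)\mathbf t_2=\mathbf t_2G$, where $G_{x,y}=\hB_{x,y}(\mu+\om(y))$.
Therefore $\mathbf t_2^{-1}\hB(\la)=G\mathbf t_2^{-1}$, that is,
\[
\sum_zS(t_{x,z})\hB_{z,y}(\la)=\sum_zS(t_{z,y})\hB_{x,z}(\mu).
\]
This is the image of \eqref{eq:RLL} under $S$. Likewise, on the words of
length $n$ without $0$, Theorem \ref{thm:minors} says that the row vector
$e=(e_z)$ satisfies $e(\la)\mathbf t_n=\det\,e(\mu)$. Multiplying by
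$\mathbf t_n^{-1}$ and taking the entry $[n]$ gives
\[
1=\det\sum_ze_z(\mu)S(t_{z,[n]})=\det\,S(\det)=S(\det\,t_{00}).
\]
So $S$ is well-defined on $\A$. Finally, $\A$ is spanned by the elements
$f(\la)t_{x,y}g(\mu)$. For these the two sums in \eqref{eq:defS} are
$\delta_{xy}f(\la)g(\la-\om(x))$ and $\delta_{xy}f(\mu+\om(x))g(\mu)$, as
required.
\end{proof}

\section{Transposition and the dynamical $U(n)$ quantum group}\label{sec:Un}

Put $s_i=q^{2(\la_1+\dots+\la_n)/n-2\la_i}$ for $i\in[n]$, and $s_0=d_0=1$.
Then
\begin{equation}\label{eq:s}
s_1\cdots s_n=1,\qquad T_{\one}s_i=s_i,\qquad
T_{-\om(j)}s_i=q^{2\delta_{ij}-2/n}s_i\qquad(i,j\in[n]).
\end{equation}
We treat two cases at once: either $p_i=d_i$ for all $i$, or $p_i=d_is_i$ for
all $i$. For a word $x$ put
$N_x=\prod_kT_{-\om(x_1\cdots x_{k-1})}p_{x_k}$. For $I\subseteq[n]$ there is
a non-zero $\kappa_I\in M$, constant if $I=[n]$, such that
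\begin{equation}\label{eq:N}
e_zN_z=\kappa_I\,\te_z\qquad\text{for all }z\sim I.
\end{equation}
To see this, note that by \eqref{eq:h1} the factor $-h_{am}$ of $d_a$ appears
in $N_z$ as $(-h_{ma})^{-1}$ if $m$ precedes $a$ in $z$, and unchanged
otherwise. For $p=d$ this gives \eqref{eq:N}, with $\kappa_I$ the product of
the $-h_{am}$ over $a\in I$, $m\notin I$, $a<m$. For $p=ds$, by \eqref{eq:s},
$\kappa_I$ gains a constant multiple of $\prod_{a\in I}s_a$ as a factor.

It follows that
\begin{equation}\label{eq:sym}
\hB_{x,y}N_y=\hB_{y,x}N_x.
\end{equation}
For words without $0$ this is \eqref{eq:N}, since the off-diagonal entries in
\eqref{eq:block} are $\te_xe_y$. For words with $0$ it is
$N_{0a}=p_a=N_{a0}$.

\begin{lemma}\label{lem:theta}
There is an antilinear involutive algebra automorphism $\theta_p$ of $\A$ with
\[
\theta_p(t_{ij})=\frac{p_i(\mu)}{p_j(\la)}\,t_{ji},\qquad
\theta_p(f(\la))=\bar f(\mu),\qquad\theta_p(f(\mu))=\bar f(\la).
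\]
It reverses the comultiplication, and $\varepsilon(\theta_pa)$ is obtained
from $\varepsilon(a)$ by $fT_\alpha\mapsto\bar fT_\alpha$.
\end{lemma}

\begin{proof}
The relations \eqref{eq:shift} and $t_{0i}=t_{i0}=0$ are respected, and
$\theta_p(t_{x,y})=N_x(\mu)N_y(\la)^{-1}t_{y,x}$. The functions $\hB_{x,y}$,
$e_z$, $p_i$ are all fixed by $f\mapsto\bar f$. So by \eqref{eq:sym} the
difference of the two sides of \eqref{eq:RLL} is sent to
\[
\frac{N_x(\mu)}{N_y(\la)}\sum_z
\bigl(\hB_{z,x}(\mu)\,t_{y,z}-\hB_{y,z}(\la)\,t_{z,x}\bigr)=0.
\]
The element $t_{00}$ is fixed. So is $\det$, since by \eqref{eq:N} and
\eqref{eq:alt}
\[
\theta_p(\det)=\sum_z\frac{e_z(\mu)N_z(\mu)}{N_{[n]}(\la)}\,t_{[n],z}
=\sum_z\frac{\te_z(\mu)}{\te_{[n]}(\la)}\,t_{[n],z}=\det.
\]
Thus $\theta_p$ is well-defined. The other claims need only be checked on the
generators, where the factors $p_k$ cancel. For the comultiplication this uses
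$p_k(\mu)a\otimes p_k(\la)^{-1}b=a\otimes b$.
\end{proof}

\begin{thm}\label{thm:star}
Each of the maps $\ast=S\theta_d$ and $\dagger=S\theta_{ds}$ makes
$\F_R(GL(n))$ a $\h$-Hopf $\ast$-algebroid. Both send $\det^{-1}$ to $\det$,
and for $i,j\in[n]$
\[
t_{ij}^\ast=\xi^{\ihat}_{\jhat}\,\det^{-1},\qquad
t_{ij}^\dagger=\frac{s_i(\la)}{s_j(\mu)}\,\xi^{\ihat}_{\jhat}\,\det^{-1}.
\]
Moreover, $S(a)^\ast=\theta_d(a)$ for all $a$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:theta} the matrix $\Theta_{ij}=\theta_p(t_{ji})$ is
multiplicative, so $(\Theta^{-1})_{kj}=S\theta_p(t_{jk})$. Applying the
antihomomorphism $S\theta_p$ to $\sum_kt_{jk}S(t_{ki})=\delta_{ij}$ gives
$\sum_kS\theta_pS(t_{ki})\,(\Theta^{-1})_{kj}=\delta_{ij}$. Hence
$S\theta_pS=\theta_p$ on the generators, and so on $\A$. This proves the last
claim. It also gives $(S\theta_p)^2=\theta_p^2=\mathrm{Id}$, and in particular
$S$ is invertible. As $S$ and $\theta_p$ both reverse $\Delta$, their
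composite preserves it. The conditions on the moment maps and the counit
follow by composition as well. The explicit formulas follow from
\begin{equation}\label{eq:Stheta}
S\theta_p(t_{ij})=\frac{p_i(\la+\om(i))}{p_j(\mu+\om(j))}\,S(t_{ji}),
\end{equation}
together with $T_{\om(i)}d_i=1/c_i$ and \eqref{eq:s}.
\end{proof}

The pair $(\F_R(GL(n)),\ast)$ is the dynamical $U(n)$ quantum group
$\F_R(U(n))$.

\section{The pairing on the dynamical $U(n)$ quantum group}\label{sec:pairing}

\subsection{Pairings in scalar form}
Let $\U=\A^\cop$, so that $t_{ij}\in\U_{\om(j),\om(i)}$,
$\mu_l^\U(f)=f(\mu)$ and $\mu_r^\U(f)=f(\la)$. Throughout,
$X\in\U_{\alpha\beta}$ and $a\in\A_{\gamma\delta}$. A pairing in the sense of
\cite{Ros}, \cite{KvN} has values
$\langle X,a\rangle=\pr Xa\,T_{-\alpha-\delta}\in D$ with $\pr Xa\in M$. In
terms of this coefficient, a pairing of $\h$-bialgebroids is a bilinear map
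such that $\pr Xa=0$ unless $\alpha+\delta=\beta+\gamma$, and
\begin{gather}
\begin{gathered}
\pr{\mu_l^\U(f)X}a=\pr X{\mu_l(f)a}=f\,\pr Xa,\\
\pr{\mu_r^\U(f)X}a=(T_{-\gamma}f)\,\pr Xa,\qquad
\pr X{\mu_r(f)a}=(T_{-\alpha}f)\,\pr Xa,\\
\pr X1=\varepsilon(X)1,\qquad\pr1a=\varepsilon(a)1,
\end{gathered}\label{eq:P1}\\[1ex]
\pr{XY}a=\sum\pr X{a_{(1)}}\,T_{-\alpha}\pr Y{a_{(2)}},\qquad
\pr X{ab}=\sum\pr{X_{(1)}}a\,T_{-\gamma}\pr{X_{(2)}}b.\label{eq:P2}
\end{gather}
Here $X_{(1)}\otimes X_{(2)}$ refers to the comultiplication of $\U$. A
pairing of $\h$-Hopf $\ast$-algebroids must also satisfy
$\langle S^\U X,a\rangle=S^D\langle X,Sa\rangle$ and
$\langle X^\dagger,a\rangle
=T_{-\gamma}\langle X,S(a)^\ast\rangle^\ast T_{-\delta}$. With
$\theta=\theta_d$, and using Theorem \ref{thm:star}, these conditions read
\begin{align}
\pr{S^\U X}a&=T_{\alpha-\gamma}\pr X{Sa},\label{eq:PS}\\
\pr{X^\dagger}a&=T_\alpha\overline{\pr X{\theta a}}.\label{eq:Pstar}
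\end{align}

Rosengren \cite[\S3]{Ros} proved that for every weight preserving solution $B$
of \eqref{eq:braid} there is a pairing of the $\h$-bialgebroids $\A(B)^\cop$
and $\A(B)$, the cobraiding, with $\pr{t_{ij}}{t_{kl}}=B_{ki,jl}$.

\subsection{The pairing for the dynamical $GL(n)$ quantum group}

\begin{prop}\label{prop:pairing}
There is a pairing of the $\h$-bialgebroids $\U$ and $\A$ with
$\pr{t_{ij}}{t_{kl}}=\hB_{ki,jl}$ for $0\le i,j,k,l\le n$. It satisfies
\eqref{eq:PS}.
\end{prop}

These are the values prescribed in \cite[\S7.2]{KvN}, including those on
$\det^{-1}=t_{00}$.

\begin{proof}
The matrix $\hB$ satisfies \eqref{eq:braid}; on words containing $0$ this only
uses $T_{\one}B=B$. So $\A(\hB)$ has a cobraiding, and we show that it
vanishes when either argument lies in the ideal $\I$ of \eqref{eq:pres}. We
have $\varepsilon(\I)=0$ and
$\Delta(\I)\subseteq\I\otimes\A(\hB)+\A(\hB)\otimes\I$. By \eqref{eq:P1} and
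\eqref{eq:P2} it therefore suffices to pair the generators of $\I$ with the
$t_{ij}$. Now $\pr{t_{ij}}{t_{kl}}=\delta_{ij}\delta_{kl}$ if one of the
indices is $0$. This settles $t_{0k}$ and $t_{k0}$, and reduces the case of
$\det\,t_{00}-1$ to
\[
\pr{t_{ij}}\det=\pr\det{t_{ij}}=\delta_{ij}.
\]
For $i\ne j$ this holds by the condition on weights. The identity
\eqref{eq:alt} is valid in $\A(\hB)$, so for any $y\sim[n]$ the rules
\eqref{eq:P1}, \eqref{eq:P2} give
\[
\pr{t_{ii}}\det=\sum_{z\sim[n]}\frac{e_z}{T_{-\om(i)}e_y}
(\hB_n\cdots\hB_1)_{zi,\,iy},\qquad
\pr\det{t_{ii}}=\sum_{z\sim[n]}\frac{T_{-\om(i)}e_z}{e_y}
(\hB_1\cdots\hB_n)_{iz,\,yi}.
\]
For $i=0$ both sums are $1$. For $i\in[n]$ we follow \cite{KvN} and make the
two letters $i$ adjacent, taking $y=i\,\ihat$ in the first sum and
$y=\ihat\,i$ in the second. The factor that acts first meets $ii$ and
contributes $q$, which cancels the $n$ factors $q^{-1/n}$. Since $z$ contains
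$i$ only once, every later factor must exchange its two letters. So $z=y$, and
by \eqref{eq:block} and \eqref{eq:h1} the two matrix entries are
\[
\prod_{k<i}T_{-\om(i)}(h_{ki}h_{ik})=\frac{T_{-\om(i)}e_y}{e_y},\qquad
\prod_{k>i}h_{ik}h_{ki}=\frac{e_y}{T_{-\om(i)}e_y}.
\]
Both sums are again $1$, and the pairing descends to $\U\times\A$.

For \eqref{eq:PS} we adapt the usual argument for Hopf algebras, the
uniqueness of inverses. Multiplying $X$ on the left by $\mu_l^\U(f)$ or
$\mu_r^\U(f)$, or $a$ by $\mu_l(f)$ or $\mu_r(f)$, multiplies both sides of
\eqref{eq:PS} by the same function, namely $T_{\alpha-\gamma}f$, $T_\beta f$,
$f$ or $T_\beta f$. So it suffices to treat entries of multiplicative matrices
$(X_{xy})$ over $\U$ and $(a_{uv})$ over $\A$. Put
\begin{gather*}
K_{xu,yv}=T_{\om(x)}\pr{X_{xy}}{a_{uv}},\\
K'_{xu,yv}=\pr{S^\U X_{xy}}{a_{uv}},\qquad
K''_{xu,yv}=T_{\om(x)-\om(u)}\pr{X_{xy}}{Sa_{uv}}.
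\end{gather*}
Pairing $\sum_yS^\U(X_{xy})X_{yz}=\delta_{xz}$ with $a_{uw}$ gives
$K'K=\mathrm{Id}$. Pairing $X_{xz}$ with $\sum_va_{uv}S(a_{vw})=\delta_{uw}$
and applying $T_{\om(x)}$ gives $KK''=\mathrm{Id}$, because $K_{xu,yv}=0$
unless $\om(x)-\om(u)=\om(y)-\om(v)$. Hence $K'=K''$, which is \eqref{eq:PS}.
\end{proof}

\subsection{The pairing and the two $\ast$-structures}
The next lemma explains the functions $s_i$. It is the familiar affine Hecke
relation $\hB Y_1\hB=Y_2$, for the diagonal matrices $Y_1$ and $Y_2$ whose
entries at the word $ab$ are $s_a$ and $T_{-\om(a)}s_b$; compare
\cite{HIOPT}.

\begin{lemma}\label{lem:affine}
For $0\le i,j,k,l\le n$,
\begin{equation}\label{eq:affine}
(T_{-\om(l)}s_i)\,(\hB^{-1})_{li,jk}=\hB_{li,jk}\,s_j.
\end{equation}
\end{lemma}

\begin{proof}
On words containing $0$ both sides equal $\delta_{ij}\delta_{kl}s_i$. On the
other words, by \eqref{eq:s}, the claim is
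$q^{2\delta_{il}}s_i(B^{-1})_{li,jk}=B_{li,jk}s_j$. This is clear for $l=i$.
By \eqref{eq:block} and the first identity in \eqref{eq:h2} we have
$(B-q)(B+q^{-1})=0$, so $B^{-1}=B-q+q^{-1}$. This proves the claim off the
diagonal, where $j=i$. On the diagonal it is the second identity in
\eqref{eq:h2}.
\end{proof}

\begin{thm}\label{thm:pairing}
The pairing of Proposition \ref{prop:pairing} is a pairing of the $\h$-Hopf
$\ast$-algebroids $(\F_R(GL(n))^\cop,\dagger)$ and $(\F_R(GL(n)),\ast)$.
\end{thm}

\begin{proof}
Only \eqref{eq:Pstar} is left. It says that
$\pr Xa'=T_{-\alpha}\overline{\pr{X^\dagger}{\theta a}}$ coincides with
$\pr Xa$.

First, the primed form is also a pairing of $\h$-bialgebroids. We have
$X^\dagger\in\U_{-\alpha,-\beta}$ and $\theta a\in\A_{\delta\gamma}$, which
gives the condition on weights. The rules \eqref{eq:P1} follow from Lemma
\ref{lem:theta} and
\[
(\mu_l^\U(f)X)^\dagger=\mu_l^\U(T_\alpha\bar f)X^\dagger,\qquad
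(\mu_r^\U(f)X)^\dagger=\mu_r^\U(T_\beta\bar f)X^\dagger,\qquad
\varepsilon(X^\dagger)=\varepsilon(X)^\ast.
\]
The map $\dagger$ reverses products and preserves $\Delta$, while $\theta$
does the opposite. So for $Y\in\U_{\alpha'\beta'}$ and
$X_{(1)}\in\U_{\alpha\rho}$,
\begin{align*}
\pr{XY}a'&=T_{-\alpha-\alpha'}\sum
\overline{\pr{Y^\dagger}{\theta a_{(2)}}\,
T_{\alpha'}\pr{X^\dagger}{\theta a_{(1)}}}
=\sum\pr X{a_{(1)}}'\,T_{-\alpha}\pr Y{a_{(2)}}',\\
\pr X{ab}'&=T_{-\alpha}\sum
\overline{\pr{X_{(1)}^\dagger}{\theta a}\,
T_{-\delta}\pr{X_{(2)}^\dagger}{\theta b}}
=\sum\pr{X_{(1)}}a'\,T_{\rho-\alpha-\delta}\pr{X_{(2)}}b'.
\end{align*}
In each non-zero term of the last sum $\rho-\alpha-\delta=-\gamma$, so
\eqref{eq:P2} holds.

Together with the moment maps, the $t_{ij}^\dagger$ generate $\U$ and the
$t_{kl}$ generate $\A$, and the comultiplication of each family is expressed
in that family. By \eqref{eq:P1} and \eqref{eq:P2} a pairing is thus
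determined by its values on these elements. So it suffices to prove
\eqref{eq:Pstar} for $X=t_{ij}$ and $a=t_{kl}$. Both sides vanish unless
$\om(i)+\om(l)=\om(j)+\om(k)$, which we now assume.

Pairing $\sum_jt_{mj}S(t_{ji})=\delta_{mi}$ with $t_{ul}$ gives
$\sum_{j,k}\hB_{um,jk}\,T_{-\om(j)}\pr{St_{ji}}{t_{kl}}
=\delta_{mi}\delta_{ul}$. Hence
$T_{-\om(j)}\pr{St_{ji}}{t_{kl}}=(\hB^{-1})_{jk,li}$. By \eqref{eq:Stheta},
the definition of $\theta$ and \eqref{eq:P1},
\[
T_{-\om(j)}\pr{t_{ij}^\dagger}{t_{kl}}
=\frac{T_{-\om(l)}(d_is_i)}{d_js_j}\,(\hB^{-1})_{jk,li},\qquad
\overline{\pr{t_{ij}}{\theta t_{kl}}}
=\frac{T_{-\om(j)}d_k}{d_l}\,\hB_{li,jk}.
\]
Take $N_{ab}=d_a\,T_{-\om(a)}d_b$. The symmetry \eqref{eq:sym} passes to the
inverse matrix, so $(\hB^{-1})_{jk,li}=(\hB^{-1})_{li,jk}N_{jk}/N_{li}$. After
this substitution the equality of the two displayed expressions is exactly
\eqref{eq:affine}.
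\end{proof}

\end{document}
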